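\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\def\R{{\mathbb R}}
\def\T{{\mathbb T^3}}
\def\bu{{\bf u}}
\def\bv{{\bf v}}
\def\bw{{\bf w}}
\def\bn{{\bf n}}
\def\br{{\bf r}}
\def\bff{{\bf f}}
\def\bD{{\bf D}}
\def\bX{{\bf X}}
\def\bW{{\bf W}}
\def\bN{{\bf N}}
\def\bphi{\boldsymbol\varphi}
\def\bxi{\boldsymbol\xi}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cJ{{\mathcal J}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cX{{\mathcal X}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\sc Global Weak Solutions to the Stefan Problem with Surface Tension
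for Crystals Moving Freely in a Viscous Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the existence of global weak solutions, for data of arbitrary size, to
the two-phase Stefan problem with the Gibbs--Thomson law in which the melt obeys
the incompressible Navier--Stokes equations and every crystal moves as a free
rigid body. The problem is posed on the three-dimensional torus. The number and
the shapes of the crystals are unknown, and the solution continues through
coalescence, fragmentation and extinction. The solid--liquid interface is of
class $C^{1,1/8}$, and distinct crystals are separated, uniformly for almost all
times. The solution is constructed by Rothe's method. Compactness of the
velocities is obtained from a common test space and a uniform Ehrling
inequality. Since the domain can jump, the usual assumption on the regularity of
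its motion is replaced by a pinning property of the interface.
\end{abstract}

\section{Introduction}\label{sec:intro}

Crystals that grow or melt inside a liquid are carried by it. They sink or rise,
they rotate, and the flow around them changes the supply of heat that determines
their shape. They also freeze to one another, break up, and disappear. This
paper concerns the existence of solutions to the sharp interface model of this
process.

The model is a fluid--structure interaction problem in which the structure is
created and destroyed by a phase transition. If $S(t)$ is the solid at time $t$,
the velocity belongs to the space
\begin{equation}\label{VS}
V(S(t))=\{\bv\in H^1:\ \dv\bv=0,\ \ \bD(\bv)=0\ \text{in } S(t)\},
\end{equation}
where $\bD(\bv)$ is the symmetric part of the gradient. Thus each connected
component of $S(t)$ has its own rigid motion. The momentum equation can be
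tested only with fields that satisfy the same constraint. The set $S(t)$ is
determined by a Stefan problem with surface tension, in which heat and solid are
both transported by the velocity.

A natural way to construct solutions is Rothe's method. It produces solids $S^k$
and velocities $\bu^k\in V(S^k)$ at the times $t_k=k\tau$. To pass to the limit
in the convective term as $\tau\to0$, one needs strong compactness of functions
that take values in different spaces at different times. Muha and \v{C}ani\'c
\cite{MC} showed how to obtain it. The velocities at nearby times are compared
against a {\sl common test space}, and the resulting weak estimate is turned
into a strong one by an Ehrling inequality that is {\sl uniform} over the family
of spaces. We use this idea. Their theorem itself does not apply, because it
requires a modulus of continuity for the motion of the domain. Here the speed of
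the interface is not controlled by the energy, and the domain must jump whenever
its topology changes. Moreover, the energy bounds only the perimeter of $S^k$.
This does not exclude clouds of tiny crystals, or thin bridges that lock two
crystals together and vanish in the limit.

We overcome these difficulties in three steps.
\begin{enumerate}
\item The temperature is bounded in $L^\infty(0,T;L^4)$, although it satisfies
no maximum principle and the velocity has only the regularity given by the
energy. Since $4$ exceeds the space dimension, all the sets $S^k$ lie in one
compact family of $C^1$ domains.
\item At almost every time the interface is {\sl pinned}: a small displacement
at fixed enthalpy raises the energy in proportion to the displaced volume. Large
displacements in a single time step are penalized in the scheme. Together these
facts show that the approximate solids cannot oscillate near almost any time.
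\item At such a time there is a common test space, the uniform Ehrling
inequality holds, and the velocities converge strongly.
\end{enumerate}
The outcome is Theorem~\ref{thm:main}, which gives a weak solution on any time
interval, with no smallness condition and no restriction on changes of topology.

\section{Literature review}

To our knowledge, no global existence theorem is available for a sharp interface
model in which a solid both changes phase and moves freely in a viscous fluid.
Such models are simulated mostly through phase field approximations; see
\cite{Beck} for crystals at rest and \cite{RTO} for moving ones. The existing
theory covers several parts of the problem separately.

In the absence of flow, global weak solutions of the Stefan problem with the
Gibbs--Thomson law were first constructed by Luckhaus \cite{Lu}, by minimizing
over sets of finite perimeter at each time step. Other constructions are due to
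Plotnikov and Starovoitov \cite{PS}, Almgren and Wang \cite{AW}, R\"oger
\cite{Ro}, and Rossi and Savar\'e \cite{RS}. The thermal step of our scheme is a
minimization of this kind. Without transport and without the jump penalty it is
the minimizing movement in $H^{-1}$ considered in \cite{RS}. The use of almost
minimality to pass to the limit in the Gibbs--Thomson law goes back to
\cite{Lu}. Classical solutions exist for short times \cite{EPS}, but in general
not for all times, even under spherical symmetry \cite{Me}.

Convection in the melt, with the solid at rest and without surface tension, was
studied by Cannon, DiBenedetto and Knightly \cite{CDK} in two dimensions and by
DiBenedetto and O'Leary \cite{DO} in three. Regularized versions of that problem
are treated in \cite{FK,BCD}. When both phases are viscous fluids, there are
local strong solutions with phase transition and surface tension \cite{PSSS,Ra},
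and global weak solutions for the Navier--Stokes/Mullins--Sekerka system
\cite{AR}. In these two-fluid problems the test space of the momentum equation
does not depend on the solution.

For rigid bodies in a viscous fluid, weak solutions up to the first collision
were obtained in \cite{DE,CST}. Global ones were obtained by San Mart\'in,
Starovoitov and Tucsnak \cite{SST} in two dimensions and by Feireisl \cite{Fe}
in three. We follow these works in using one velocity field for both phases and
test functions that are rigid near the solid. In all of them the number and the
shapes of the bodies are given. Compactness results for problems on moving
domains include \cite{FS,Mo,MC}; they assume some regularity of the motion.

In the present work the bodies themselves are unknowns. The main new ingredients
are the $L^4$ estimate in the presence of a Leray--Hopf velocity
(Lemma~\ref{lem:L4}) and the use of pinning to control the function spaces in
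time (Proposition~\ref{prop:phase}). For the geometry we rely on Tamanini's
regularity theorem \cite{Ta}. Reducing a local minimality question to $C^1$-small
graphs by means of regularity theory is a known device; see \cite{AFM}.

\section{The main result}\label{sec:main}

\subsection{Problem definition}

Let $\T=\R^3/\mathbb Z^3$. We write $\|\cdot\|_p$ for the norm of $L^p(\T)$,
$(\cdot,\cdot)$ for the scalar product of $L^2(\T)$, and $H^{-1}$ for the dual
of $H^1(\T)$. The unknowns are the velocity $\bu$, the temperature $\theta$, and
the characteristic function $\chi$ of the liquid. The latent heat $\lambda$, the
surface tension $\sigma$ and the viscosity $\nu$ are positive constants. The
density, the specific heat and the conductivity equal one in both phases.
Buoyancy is described, as in the Boussinesq approximation, by a continuous
function
\[
\bff:\R\times\{0,1\}\to\R^3,\qquad |\bff(\theta,\chi)|\le C_f(1+|\theta|).
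\]

Let $\Sigma(t)$ be the interface, $\bn$ its unit normal pointing into the solid,
$v_\Sigma$ its normal velocity, and $H_\Sigma=\dv_\Sigma\bn$ its mean curvature.
The fields $\bu$ and $\theta$ are continuous across $\Sigma(t)$. The mechanical
equations are
\begin{align}
\partial_t\bu+(\bu\cdot\nabla)\bu-\nu\Delta\bu+\nabla p=\bff(\theta,1),\quad
\dv\bu&=0&&\text{in the liquid},\label{NS}\\
\bD(\bu)&=0&&\text{in the solid},\label{rigid}
\end{align}
together with Newton's laws for each crystal, that is, each component $S_i(t)$
of the solid:
\begin{equation}\label{Newton}
\int_{S_i(t)}\big(\partial_t\bu+(\bu\cdot\nabla)\bu-\bff(\theta,0)\big)\cdot\br
=-\int_{\partial S_i(t)}(2\nu\bD(\bu)-p{\bf I})\bn\cdot\br
\end{equation}
for all $\br$ with $\bD(\br)=0$ in $S_i(t)$. The thermal equations are
\begin{align}
\partial_t\theta+\bu\cdot\nabla\theta&=\Delta\theta&&\text{in both phases},
\label{heat}\\
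\lambda(v_\Sigma-\bu\cdot\bn)&=\partial_\bn\theta|_{\rm solid}
-\partial_\bn\theta|_{\rm liquid}&&\text{on }\Sigma(t),\label{Stefan}\\
\sigma H_\Sigma&=\lambda\theta&&\text{on }\Sigma(t).\label{GTc}
\end{align}
In terms of the enthalpy $e=\theta+\lambda\chi$, equations \eqref{heat} and
\eqref{Stefan} say that $\partial_te+\dv(e\bu)=\Delta\theta$ in the sense of
distributions.

Let $\cX=BV(\T;\{0,1\})$. For $\chi\in\cX$ let $P(\chi)=|\nabla\chi|(\T)$ be the
perimeter, $\Sigma(\chi)$ the support of $|\nabla\chi|$, and $S(\chi)$ the
support of $1-\chi$. For a compact set $S\subset\T$, the solution space $V(S)$
is defined as in \eqref{VS}, with $\bD(\bv)=0$ almost everywhere in $S$. The test
space is
\[
Q(S)=\{\bphi\in C^\infty(\T)^3:\ \dv\bphi=0,\ \ \bD(\bphi)=0\
\text{in a neighborhood of }S\}.
\]
A pair $(\theta,\chi)\in H^1(\T)\times\cX$ {\sl satisfies the Gibbs--Thomson
law} if
\begin{equation}\label{GT}
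\sigma\int_\T\dv_\Sigma\bxi\,d|\nabla\chi|=\lambda\int_\T\chi\dv(\theta\bxi)
\qquad\text{for all }\bxi\in C^\infty(\T)^3,
\end{equation}
where $\dv_\Sigma\bxi=\dv\bxi-\bn\cdot(\nabla\bxi)\bn$. The thermal energy is
\[
\cE(e,\chi)=\tfrac12\|e-\lambda\chi\|_2^2+\sigma P(\chi)
=\tfrac12\|\theta\|_2^2+\sigma P(\chi).
\]

\begin{definition}\label{def:weak}
A {\sl weak solution} on $(0,T)$ with data $(\bu_0,\theta_0,\chi_0)$ consists of
\[
\bu,\theta\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\qquad\chi\in L^\infty(0,T;\cX),
\]
and a closed set $\cS\subset[0,T]\times\T$, with time slices $\cS(t)$, such that
the following hold. Here $e=\theta+\lambda\chi$ and
$e_0=\theta_0+\lambda\chi_0$.
\begin{enumerate}
\item[(a)] For almost every $t$ we have $\cS(t)=S(\chi(t))$, $\chi(t)=0$ almost
everywhere in $\cS(t)$, $\bu(t)\in V(\cS(t))$, and $(\theta(t),\chi(t))$
satisfies \eqref{GT}.
\item[(b)] For all $\psi\in C_c^\infty([0,T)\times\T)$,
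\begin{equation}\label{weakheat}
\int_0^T\!\!\int_\T\big(-e\,\partial_t\psi-e\bu\cdot\nabla\psi
+\nabla\theta\cdot\nabla\psi\big)=(e_0,\psi(0)).
\end{equation}
\item[(c)] For all $\bphi\in C_c^\infty([0,T)\times\T)^3$ such that
$\dv\bphi=0$, and $\bD(\bphi)=0$ in a neighborhood of $\cS$,
\begin{equation}\label{weakmom}
\int_0^T\!\!\int_\T\big(-\bu\cdot\partial_t\bphi-\bu\otimes\bu:\nabla\bphi
+\nu\nabla\bu:\nabla\bphi-\bff(\theta,\chi)\cdot\bphi\big)=(\bu_0,\bphi(0)).
\end{equation}
\item[(d)] For almost every $s$, and for $s=0$ with the data on the right-hand
side, the following hold for almost every $t>s$:
\begin{align}
\cE(e(t),\chi(t))+\int_s^t\|\nabla\theta\|_2^2&\le\cE(e(s),\chi(s)),
\label{Eth}\\
\tfrac12\|\bu(t)\|_2^2+\nu\int_s^t\|\nabla\bu\|_2^2&\le
\tfrac12\|\bu(s)\|_2^2+\int_s^t(\bff(\theta,\chi),\bu).\label{Ekin}
\end{align}
\end{enumerate}
\end{definition}

Identity \eqref{weakmom} is the sum of \eqref{NS} and \eqref{Newton}, tested with
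$\bphi$. We have used that
$2\int\bD(\bu):\bD(\bphi)=\int\nabla\bu:\nabla\bphi$ for divergence free fields
on $\T$.

\subsection{Admissible shapes}

For $\Lambda>0$ define
\[
\cA_\Lambda=\big\{\chi\in\cX:\ P(\chi)\le\Lambda,\ \
P(\chi)\le P(\chi')+\Lambda\|\chi-\chi'\|_1^{3/4}\ \text{ for all }\chi'\in\cX\big\},
\]
with the metric of $L^1(\T)$. We use the following theorem of Tamanini
\cite[Theorem~1]{Ta}, stated for dimension three. Suppose that the perimeter of
a set cannot be lowered by more than $Cr^{2+2\alpha}$ by a modification inside
any small ball of radius $r$, where $0<\alpha<1$. Then its boundary is a surface
of class $C^{1,\alpha}$. If a sequence of such sets, with the same constants,
converges in $L^1$, and boundary points $y_j$ converge to $y$, then $y$ is a
boundary point of the limit set and the normals at $y_j$ converge to the normal
at $y$.

\begin{proposition}\label{prop:A}
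\begin{enumerate}
\item[(i)] $\cA_\Lambda$ is compact, and $P$ is continuous on it.
\item[(ii)] If $\chi\in\cA_\Lambda$, then $S(\chi)$ is the closure of an open set
with $C^{1,1/8}$ boundary $\Sigma(\chi)$, and $1-\chi$ is its characteristic
function.
\item[(iii)] Let $\chi_j\to\chi$ in $\cA_\Lambda$. If $\Sigma=\Sigma(\chi)$ is
empty, then $\chi_j=\chi$ for large $j$. Otherwise let $\bX$ be a smooth vector
field with $\bX\cdot\bn\ge\frac12$ on $\Sigma$. Then for large $j$
\[
\Sigma(\chi_j)=\{y+d_j(y)\bX(y):\ y\in\Sigma\},\qquad d_j\to0\ \text{in }C^1(\Sigma),
\]
and $\chi_j$ differs from $\chi$ exactly between the two surfaces.
\end{enumerate}
\end{proposition}

\proof
Statement (i) follows from compactness in $BV$, lower semicontinuity of $P$, and
the inequality $|P(\chi)-P(\chi')|\le\Lambda\|\chi-\chi'\|_1^{3/4}$ on
$\cA_\Lambda$. Since $|B_r|^{3/4}=Cr^{2+1/4}$, Tamanini's theorem applies with
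$\alpha=1/8$ and gives (ii). It also shows that, for large $j$, the surface
$\Sigma(\chi_j)$ lies in any given neighborhood of $\Sigma$, and that its normal
is uniformly close to the normal of $\Sigma$ at nearby points. Away from
$\Sigma$ the function $\chi_j$ is locally constant, so it agrees with $\chi$ by
convergence in $L^1$. Thus each short segment $s\mapsto y+s\bX(y)$ starts in the
liquid of $\chi_j$, ends in its solid, and can cross $\Sigma(\chi_j)$ only
transversally and from liquid to solid. It therefore crosses exactly once, and
(iii) follows from the implicit function theorem.
\qed

\subsection{Statement}

\begin{theorem}\label{thm:main}{\bf(Main Result)}
Let $T>0$, let $\bu_0\in L^2(\T)^3$ be divergence free, and let
$\theta_0\in L^4(\T)$ and $\chi_0\in\cX$. There exists a weak solution on $(0,T)$
with the following additional properties.
\begin{enumerate}
\item[(i)] {\rm Uniform regularity.} We have $\theta\in L^\infty(0,T;L^4)$, and
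there is a $\Lambda$ such that $\chi(t)\in\cA_\Lambda$ for almost every $t$. In
particular the interface is of class $C^{1,1/8}$, the number of crystals is
bounded above, and their mutual distances are bounded below, uniformly for
almost all $t$.
\item[(ii)] {\rm Continuity in time.} The restriction of $t\mapsto\chi(t)$ to a
set of full measure is continuous in $\cA_\Lambda$. If $\chi\in C(I;L^1)$ and
$\theta\in C(I;H^1)$ on an open interval $I\subset(0,T)$, then
$\cS(t)=S(\chi(t))$ for every $t\in I$.
\item[(iii)] {\rm Initial conditions.} Suppose that the initial interface is of
class $C^2$, that $\theta_0$ is continuous and satisfies \eqref{GTc} on it, and
that $\bu_0$ lies in the $L^2$-closure of $Q(S(\chi_0))$. Then
$\cS(0)=S(\chi_0)$, and $(\bu,\theta,\chi)(t)\to(\bu_0,\theta_0,\chi_0)$ in $L^2$
as $t\to0$ through a set of full measure.
\end{enumerate}
\end{theorem}

\begin{remark} We comment on the statement.
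\begin{enumerate}
\item By (i), a crystal cannot shrink continuously to a point, and two crystals
cannot come continuously into contact. Extinction, coalescence and fragmentation
take place by instantaneous rearrangements, during which the enthalpy is weakly
continuous. No collision law has to be prescribed.
\item At the null set of times excluded in (a), the slice $\cS(t)$ is the union
of the shapes through which the solid passes in such a rearrangement. By (ii),
this has no effect on a time interval on which the solution is classical. We do
not prove that the exceptional set is countable.
\item Since $\cS$ is closed, every field in $Q(\cS(t))$ can be used in
\eqref{weakmom} on a time interval around $t$. These fields are dense in
$V(\cS(t))$ for almost every $t$ (Lemma~\ref{lem:density}). Hence
\eqref{weakmom} contains the Navier--Stokes equations in every component of the
liquid, and Newton's laws for every crystal.
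\item For data that are not compatible in the sense of (iii), a rearrangement
may occur at $t=0$. Then \eqref{weakheat} prescribes only the initial enthalpy,
as it does in the problem without flow.
\end{enumerate}
\end{remark}

\section{The semi-discretized problem}\label{sec:scheme}

Let $\tau=T/N\le1$, $t_k=k\tau$ and $\delta=\tau^{1/3}$. Let $S^\delta$ denote
the closed $\delta$-neighborhood of a set $S$, and let $\varrho_\delta$ be a
standard mollifier supported in the ball of radius $\delta/2$. Put
$K=(I-\tau\Delta)^{-1}$. We fix a number $\kappa>0$. It is arbitrary, except in
the proof of Theorem~\ref{thm:main}(iii), where it is chosen large. Constants
$C$ may depend on the data, $T$ and $\kappa$, but not on $\tau$ or $k$.

We start from $\bu^0=\bu_0$, $\theta^0=\theta_0$, $\chi^0=\chi_0$ and $e^0=e_0$.
Each time step has three parts.

\medskip\noindent{\bf Step 1: Transport.}
Let $\bw^0=0$, and $\bw^k=\varrho_\delta*\bu^k$ for $k\ge1$. Let $Y_s$ be the
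flow of $\bw^k$, which preserves volume. For a function $g$ at level $k$ set
\[
\tilde g=g\circ Y_\tau^{-1},\qquad
\bar g=\frac1\tau\int_0^\tau g\circ Y_s^{-1}\,ds .
\]
Since $\partial_s(g\circ Y_s^{-1})=-\dv(\bw^k\,g\circ Y_s^{-1})$, we have
\begin{equation}\label{transport}
\begin{gathered}
\|\tilde g\|_p=\|g\|_p,\qquad\|\bar g\|_p\le\|g\|_p,\qquad
\tilde g-g=-\tau\dv(\bw^k\bar g),\\
\|\tilde g-g\|_{H^{-1}}+\|\bar g-g\|_{H^{-1}}\le2\tau\|\bw^k\|_\infty\|g\|_2 .
\end{gathered}
\end{equation}

\noindent{\bf Step 2: Diffusion and phase change.}
Let $\chi^{k+1}$ be a minimizer over $\cX$ of
\begin{equation}\label{functional}
\sigma P(\chi)+\tfrac12\big(\tilde e^k-\lambda\chi,\,K(\tilde e^k-\lambda\chi)\big)
+\kappa\|\chi-\tilde\chi^k\|_1^2 .
\end{equation}
A minimizer exists by the direct method. Define
\[
\theta^{k+1}=K(\tilde e^k-\lambda\chi^{k+1}),\qquad
e^{k+1}=\theta^{k+1}+\lambda\chi^{k+1},\qquad
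m^{k+1}=\|\chi^{k+1}-\tilde\chi^k\|_1 .
\]
Then $e^{k+1}\in L^4$, and
\begin{equation}\label{dheat}
e^{k+1}=\tilde e^k+\tau\Delta\theta^{k+1}
=e^k-\tau\dv(\bw^k\bar e^k)+\tau\Delta\theta^{k+1}.
\end{equation}

\noindent{\bf Step 3: Momentum.}
Let $V^{k+1}=V(S(\chi^{k+1})^\delta)$ and
$\bff^{k+1}=\bff(\theta^{k+1},\chi^{k+1})$. Let $\bu^{k+1}\in V^{k+1}$ solve
\begin{equation}\label{dmom}
\Big(\frac{\bu^{k+1}-\bu^k}{\tau}+(\bw^k\cdot\nabla)\bu^{k+1},\bphi\Big)
+\nu(\nabla\bu^{k+1},\nabla\bphi)=(\bff^{k+1},\bphi),\qquad\bphi\in V^{k+1}.
\end{equation}
The convective term is skew-symmetric, so the Lax--Milgram lemma gives a unique
solution.

\medskip
The velocity is made rigid on a neighborhood of the solid so that Step 1 does
not stretch the interface. This is what yields the energy estimate. We write
$E^k=\cE(e^k,\chi^k)$.

\begin{lemma}\label{lem:energy}
For $N$ large enough and $0\le k<N$,
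\begin{gather}
E^{k+1}+\kappa(m^{k+1})^2+\frac\tau2\|\nabla\theta^{k+1}\|_2^2
+\frac\tau2\|\nabla K^{1/2}\tilde\theta^k\|_2^2\le E^k,\label{dEth}\\
\tfrac12\|\bu^{k+1}\|_2^2+\tfrac12\|\bu^{k+1}-\bu^k\|_2^2
+\tau\nu\|\nabla\bu^{k+1}\|_2^2=\tfrac12\|\bu^k\|_2^2+\tau(\bff^{k+1},\bu^{k+1}),
\label{dEkin}\\
\tau\|\bw^k\|_\infty\le C\tau^{1/2},\qquad
\|\chi^{k+1}-\chi^k\|_1\le m^{k+1}+C\tau^{1/2}.\label{small}
\end{gather}
Consequently,
\begin{equation}\label{bounds}
\max_k\big(\|\bu^k\|_2+\|\theta^k\|_2+P(\chi^k)\big)
+\sum_{k=1}^N\big(\tau\|\bu^k\|_{H^1}^2+\tau\|\theta^k\|_{H^1}^2
+\|\bu^k-\bu^{k-1}\|_2^2\big)\le C.
\end{equation}
\end{lemma}

\proof
Put $F=C_f(1+\sqrt{2E^0})$. We argue by induction, assuming $E^k\le E^0$ and
$\|\bu^k\|_2\le\|\bu_0\|_2+t_kF$. Then
$\|\bw^k\|_\infty\le C\delta^{-3/2}=C\tau^{-1/2}$, with $C$ independent of $k$.
For large $N$ this gives $\tau\|\bw^k\|_\infty\le\delta/4$.

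We have $\bD(\bw^k)=0$ on $S(\chi^k)^{\delta/2}$, and trajectories that start in
$S(\chi^k)^{\delta/4}$ remain in this set for $0\le s\le\tau$. Along them
$\nabla\bw^k$ is skew-symmetric, so $\nabla Y_s$ is orthogonal. Thus $Y_s$ is a
local isometry near $\Sigma(\chi^k)$, and
\[
P(\chi^k\circ Y_s^{-1})=P(\chi^k),\qquad0\le s\le\tau .
\]
It follows that
$\|\tilde\chi^k-\chi^k\|_1\le\tau\|\bw^k\|_\infty P(\chi^k)$, which proves
\eqref{small}.

By the Fourier expansion,
\[
(g,Kg)=\|Kg\|_2^2+\tau\|\nabla Kg\|_2^2=\|g\|_2^2-\tau\|\nabla K^{1/2}g\|_2^2 .
\]
We compare the values of \eqref{functional} at $\chi^{k+1}$ and at
$\tilde\chi^k$. We use the first expression for
$g=\tilde e^k-\lambda\chi^{k+1}$, and the second for
$g=\tilde e^k-\lambda\tilde\chi^k=\tilde\theta^k$. This gives \eqref{dEth}.

Taking $\bphi=\bu^{k+1}$ in \eqref{dmom} gives \eqref{dEkin}, and also
$\|\bu^{k+1}\|_2\le\|\bu^k\|_2+\tau F$. This closes the induction. Summing
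\eqref{dEth} and \eqref{dEkin} over $k$ yields \eqref{bounds}.
\qed

\begin{lemma}\label{lem:stab}
Let $1\le k\le N$, $\chi\in\cX$ and $z=\chi-\chi^k$. Then
\begin{equation}\label{stab}
\sigma P(\chi^k)\le\sigma P(\chi)-\lambda(\theta^k,z)+\frac{\lambda^2}2(z,Kz)
+2\kappa m^k\|z\|_1+\kappa\|z\|_1^2,
\end{equation}
and $(z,Kz)\le\|z\|_1$. Moreover, for all $\bxi\in C^\infty(\T)^3$,
\begin{equation}\label{dGT}
\Big|\sigma\int_\T\dv_\Sigma\bxi\,d|\nabla\chi^k|
-\lambda\int_\T\chi^k\dv(\theta^k\bxi)\Big|\le Cm^k\|\bxi\|_\infty .
\end{equation}
\end{lemma}

\proof
To obtain \eqref{stab}, expand the quadratic term of \eqref{functional} around
$\chi^k$ and use $\|\chi-\tilde\chi^{k-1}\|_1\le m^k+\|z\|_1$. Since $0\le K\le I$
and $|z|\in\{0,1\}$, we have $(z,Kz)\le\|z\|_2^2=\|z\|_1$.

Let $\chi_s$ be obtained by moving $\chi^k$ with the flow of $\bxi$ for time $s$,
and let $z_s=\chi_s-\chi^k$. For $\psi\in H^1$,
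\[
(z_s,\psi)=\int_0^s\!\!\int_\T\chi_r\dv(\psi\bxi)\,dx\,dr .
\]
Hence $(z_s,Kz_s)\le\tau^{-1}\|z_s\|_{H^{-1}}^2=O(s^2)$ for fixed $\tau$, and
$(\theta^k,z_s)=s\int\chi^k\dv(\theta^k\bxi)+o(s)$. Also
\[
\|z_s\|_1\le|s|\,\|\bxi\|_\infty P(\chi^k)+o(s),\qquad
P(\chi_s)=P(\chi^k)+s\int_\T\dv_\Sigma\bxi\,d|\nabla\chi^k|+o(s).
\]
Insert these in \eqref{stab}, divide by $|s|$, and let $s\to0$ from both sides.
\qed

\medskip
For each of the sequences $g^k=\bu^k,\theta^k,\chi^k,e^k,E^k$ we define the
piecewise constant function
\[
g_\tau(t)=g^k\quad\text{on }(t_{k-1},t_k],\qquad k=1,\dots,N .
\]
On the same interval we put $\bw_\tau=\bw^{k-1}$ and
$\bar e_\tau=\bar e^{k-1}$.

\section{The compactness result}\label{sec:compact}

\begin{theorem}\label{thm:compact}{\bf(Compactness result)}
Along a subsequence $\tau\to0$, the functions $\bu_\tau$, $\theta_\tau$ and
$\chi_\tau$ converge strongly in $L^2((0,T)\times\T)$.
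\end{theorem}

We organize the proof as in \cite{MC}: strong bounds (A), bounds on time
derivatives (B), and dependence of the function spaces on time (C). Subsequences
are not relabeled.

\subsection{Property A: Strong bounds}

In addition to \eqref{bounds} we need the following estimate. Its proof
separates the effect of the latent heat from that of the convection.

\begin{lemma}\label{lem:L4}
We have $\max_k\|e^k\|_4\le C$.
\end{lemma}

\proof
By \eqref{dheat}, $e^{k+1}=K(\tilde e^k-\tau\lambda\Delta\chi^{k+1})$. Write
$e^k=a^k+b^k$, where
\[
a^0=0,\qquad a^{k+1}=K(a^k-\tau\lambda\Delta\chi^{k+1}).
\]

We first estimate
$a^k=-\lambda\sum_{j=1}^k\tau\Delta K^j\chi^{k+1-j}$. Let $G_s=\exp(s\Delta)$ be
the heat semigroup. Then
\[
K^j=\int_0^\infty\gamma_j(s)G_s\,ds,\qquad
\gamma_j(s)=\frac{s^{j-1}\exp(-s/\tau)}{\tau^j(j-1)!},\qquad
\sum_{j\ge1}\tau\gamma_j(s)=1 .
\]
For $\chi\in\cX$ and $s\le1$, the bounds for the heat kernel give
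\[
\|\Delta G_s\chi\|_\infty\le Cs^{-1},\qquad
\|\Delta G_s\chi\|_1=\|\dv G_s\nabla\chi\|_1\le Cs^{-1/2}P(\chi).
\]
By interpolation,
$\|\Delta G_s\chi\|_{12}\le Cs^{-23/24}P(\chi)^{1/12}$. For $s\ge1$ we have
$\|\Delta G_s\chi\|_\infty\le C\exp(-s)$. The perimeters are bounded, so
\begin{equation}\label{a12}
\|a^k\|_{12}\le\lambda\int_0^\infty\max_i\|\Delta G_s\chi^i\|_{12}\,ds\le C.
\end{equation}

Next, $b^0=e_0$, and by \eqref{transport} the function $b=b^{k+1}$ satisfies
\[
b-\tau\Delta b=\tilde b^k+\tilde a^k-a^k=\tilde b^k-\tau\dv(\bw^k\bar a^k).
\]
The right-hand side is in $L^4$, so $b\in W^{2,4}$. We multiply by $b^3$ and use
convexity and $\|\tilde b^k\|_4=\|b^k\|_4$:
\begin{align*}
\tfrac14\|b\|_4^4-\tfrac14\|b^k\|_4^4+3\tau\int_\T b^2|\nabla b|^2
&\le3\tau\int_\T\bar a^kb^2\,\bw^k\cdot\nabla b\\
&\le3\tau\int_\T b^2|\nabla b|^2
+\frac{3\tau}4\|\bw^k\|_6^2\|a^k\|_{12}^2\|b\|_4^2 .
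\end{align*}
For nonnegative numbers, $x^2\le y^2+cx$ implies $x\le y+c$. Therefore
\[
\|b^{k+1}\|_4^2\le\|b^k\|_4^2+3\tau\|\bw^k\|_6^2\|a^k\|_{12}^2 .
\]
By \eqref{bounds} and the Sobolev inequality,
$\sum_k\tau\|\bw^k\|_6^2\le C$. Together with \eqref{a12} this proves the lemma.
\qed

\begin{corollary}\label{cor:A}
There is a $\Lambda$, independent of $\tau$, such that $\chi^k\in\cA_\Lambda$ for
$1\le k\le N$.
\end{corollary}

\proof
In \eqref{stab} we have $|(\theta^k,z)|\le\|\theta^k\|_4\|z\|_1^{3/4}$. The
remaining error terms are at most $C\|z\|_1^{3/4}$, because $m^k\le1$ and
$\|z\|_1\le1$.
\qed

\medskip
From now on $\cA=\cA_\Lambda$, with this value of $\Lambda$.

\subsection{Property B: The time derivative bounds}

Since $\|\bw^k\bar e^k\|_2\le\|\bw^k\|_4\|e^k\|_4$, equation \eqref{dheat} and
the bounds above give
\[
\|e^l-e^k\|_{H^{-1}}\le C|t_l-t_k|^{1/2}.
\]
The embedding of $L^4$ in $H^{-1}$ is compact. By the Arzel\`a--Ascoli theorem,
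there is a function $e\in C([0,T];H^{-1})$ with $e(0)=e_0$ such that, along a
subsequence,
\begin{equation}\label{econv}
\sup_t\|e_\tau(t)-e(t)\|_{H^{-1}}\to0 .
\end{equation}
In particular $e^k\rightharpoonup e(t)$ in $L^4$ whenever $\tau\to0$ and
$t_k\to t$. Here and below, in such statements the index $k$ depends on $\tau$.

For the velocity, we integrate by parts in \eqref{dmom} and use \eqref{bounds}:
\begin{equation}\label{utime}
|(\bu^k-\bu^{k-1},\bphi)|\le C\tau\|\bphi\|_{C^2}\qquad
\text{for smooth }\bphi\in V^k .
\end{equation}
This is useful only if the same $\bphi$ belongs to $V^k$ for all $t_k$ in an
interval that does not depend on $\tau$. We now show that this is the case near
almost every time.

\subsection{Property C: Dependence of the function spaces on time}

\noindent{\bf Property C1: The common test space.}
We begin with the pinning property. It says that the terms of first order in the
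displaced volume cancel by the Gibbs--Thomson law, even though $\theta$ is only
in $H^1$.

\begin{lemma}\label{lem:pin}
Let $\chi\in\cA$ and $\theta\in H^1(\T)$ satisfy \eqref{GT}. If $\chi_j\to\chi$
in $\cA$, then
\[
\sigma P(\chi_j)-\sigma P(\chi)-\lambda(\theta,\chi_j-\chi)
\ge-o(1)\,\|\chi_j-\chi\|_1 .
\]
\end{lemma}

\proof
We may assume that $\Sigma=\Sigma(\chi)$ is not empty. Let $\bX$ and $d=d_j$ be
as in Proposition~\ref{prop:A}(iii), and put $\bW=d\bX$. In this proof, norms
and gradients of $d$ are taken on $\Sigma$. The law \eqref{GT} extends by density
to $C^1$ vector fields on $\Sigma$, so
\begin{equation}\label{pin1}
\sigma\int_\Sigma\dv_\Sigma\bW=\lambda\int_\Sigma\theta\,d\,\bX\cdot\bn .
\end{equation}

Let ${\bf t}_1,{\bf t}_2$ be orthonormal tangent vectors with
${\bf t}_1\times{\bf t}_2=\bn$. The area element of the map
$y\mapsto y+\bW(y)$ is $|\bN|$, where
$\bN=({\bf t}_1+\partial_{{\bf t}_1}\bW)\times({\bf t}_2+\partial_{{\bf t}_2}\bW)$.
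Because $\bX\times\bX=0$, no term quadratic in $\nabla d$ appears in $\bN$, and
\[
\bN\cdot\bn=1+\dv_\Sigma\bW+O(|d||\nabla d|+d^2),\qquad
\bN-(\bN\cdot\bn)\bn=-(\bX\cdot\bn)\nabla d+O(|d|).
\]
For $\bN$ close to $\bn$ we have
$|\bN|\ge\bN\cdot\bn+\frac14|\bN-(\bN\cdot\bn)\bn|^2$. Hence, for some $c>0$ and
all large $j$,
\begin{equation}\label{pin2}
P(\chi_j)-P(\chi)\ge\int_\Sigma\dv_\Sigma\bW+c\|\nabla d\|_2^2-C\|d\|_2^2 .
\end{equation}

The map $(y,s)\mapsto y+s\bX(y)$ is a $C^1$ diffeomorphism of
$\Sigma\times(-s_0,s_0)$ onto a neighborhood of $\Sigma$. Its Jacobian $J(y,s)$
is a polynomial in $s$ with bounded coefficients, and $J(y,0)=\bX\cdot\bn$. In
particular $\|d\|_1\le C\|\chi_j-\chi\|_1$. Put
$\Theta(y,s)=\theta(y+s\bX(y))J(y,s)$. Then $\partial_s\Theta$ is square
integrable, and
\[
(\theta,\chi_j-\chi)=\int_\Sigma\int_0^{d(y)}\Theta(y,s)\,ds .
\]
Let $\varepsilon_j$ be the $L^2$ norm of $\partial_s\Theta$ on the set where
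$|s|\le\|d\|_\infty$, so that $\varepsilon_j\to0$. Two applications of the
Cauchy--Schwarz inequality give
\[
\Big|(\theta,\chi_j-\chi)-\int_\Sigma\theta\,d\,\bX\cdot\bn\Big|
\le\varepsilon_j\|d\|_3^{3/2}.
\]
On a compact surface, the Gagliardo--Nirenberg inequality reads
$\|d\|_3^3\le C\|d\|_1\|d\|_{H^1}^2$. Thus
\begin{equation}\label{pin3}
\Big|(\theta,\chi_j-\chi)-\int_\Sigma\theta\,d\,\bX\cdot\bn\Big|
\le C\varepsilon_j\big(\|d\|_1+\|d\|_2^2+\|\nabla d\|_2^2\big).
\end{equation}
We combine \eqref{pin1}, \eqref{pin2} and \eqref{pin3}. For large $j$ the
gradient term in \eqref{pin3} is absorbed by the one in \eqref{pin2}. Since
$\|d\|_2^2\le\|d\|_\infty\|d\|_1$, all the remaining terms are $o(1)\|d\|_1$.
\qed

\medskip
We now make two selections. The functions $E_\tau$ are nonincreasing and bounded.
By Helly's theorem we may assume that they converge at every point of $(0,T)$ to
a nonincreasing function $E_\infty$. Let $\cJ$ be the countable set of its
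discontinuities.

The space $[0,T]\times\cA$ is compact. We may therefore also assume that the
discrete graphs
\[
\Gamma_\tau=\{(t_k,\chi^k):\ 1\le k\le N\}
\]
converge in the Hausdorff distance to a compact set $\Gamma$. Its slices
$\Gamma(t)\subset\cA$ are not empty. The set $\Gamma(t)$ consists of all the
shapes that the approximations take near time $t$, however briefly.

\begin{proposition}\label{prop:phase}
Let $t\in(0,T)\setminus\cJ$. Suppose that $\Gamma(t)$ contains an element $\chi$
such that $\theta=e(t)-\lambda\chi$ belongs to $H^1$ and $(\theta,\chi)$
satisfies \eqref{GT}. Then $\Gamma(t)=\{\chi\}$. Such an element exists for
almost every $t$.
\end{proposition}

\proof
{\sl The steps are small near $t$.}
If $t_k\to t$ and $\eta>0$ is small, then \eqref{dEth} gives
$\kappa(m^k)^2\le E_\tau(t-\eta)-E_\tau(t+\eta)$ for small $\tau$. Since
$t\notin\cJ$, it follows from this and \eqref{small} that
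\begin{equation}\label{nojump}
m^k\to0\quad\text{and}\quad\|\chi^k-\chi^{k-1}\|_1\to0\qquad
\text{whenever }t_k\to t .
\end{equation}

{\sl The element $\chi$ is isolated in $\Gamma(t)$.}
Let $\chi'\in\Gamma(t)$, and choose indices such that $t_k\to t$ and
$\chi^k\to\chi'$. By \eqref{econv},
\[
\theta^k=e^k-\lambda\chi^k\rightharpoonup e(t)-\lambda\chi'
=\theta+\lambda(\chi-\chi').
\]
We pass to the limit in \eqref{stab} with the competitor $\chi$, using
$(z,Kz)\le\|z\|_1$, \eqref{nojump}, and $\|\chi-\chi'\|_2^2=\|\chi-\chi'\|_1$.
The result is
\[
\sigma P(\chi')-\sigma P(\chi)-\lambda(\theta,\chi'-\chi)
\le-\frac{\lambda^2}2\|\chi'-\chi\|_1+\kappa\|\chi'-\chi\|_1^2 .
\]
By Lemma~\ref{lem:pin}, this cannot hold along a sequence of elements
$\chi'\ne\chi$ that converges to $\chi$.

{\sl There is no other element.}
Suppose that $\chi'\in\Gamma(t)$ and $0<r<\|\chi'-\chi\|_1$. By Hausdorff
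convergence there are, for each $\tau$ in our sequence, indices $k$ and $k'$ with
$t_k,t_{k'}\to t$, $\chi^k\to\chi$ and $\chi^{k'}\to\chi'$. By \eqref{nojump},
the largest step between $k$ and $k'$ tends to zero. Hence there are indices $l$
between them with $\|\chi^l-\chi\|_1\to r$. A limit point of $\chi^l$ is an
element of $\Gamma(t)$ at distance $r$ from $\chi$. As $r$ can be arbitrarily
small, this contradicts the previous step.

{\sl Existence.}
By \eqref{bounds} and Fatou's lemma, for almost every $t\notin\cJ$ there is a
subsequence, depending on $t$, along which $\theta_\tau(t)$ is bounded in $H^1$.
We may assume that along it $\chi_\tau(t)\to\chi\in\Gamma(t)$. Then
$\theta_\tau(t)\rightharpoonup e(t)-\lambda\chi$ in $H^1$. The interfaces
converge in $C^1$ by Proposition~\ref{prop:A}(iii). By \eqref{nojump}, the limit
of \eqref{dGT} is \eqref{GT}.
\qed

\medskip
Let $\cT$ be the set of full measure on which Proposition~\ref{prop:phase}
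applies. For $t\in\cT$ write $\Gamma(t)=\{\chi(t)\}$ and
$\theta(t)=e(t)-\lambda\chi(t)$. Then
\begin{equation}\label{chiconv}
\chi_\tau(t)\to\chi(t)\quad\text{in }\cA\qquad\text{for every }t\in\cT .
\end{equation}
We define the solid region by
\[
\cS=\{(t,x):\ x\in S(\chi')\ \text{for some }\chi'\in\Gamma(t)\}.
\]
Thus $\cS(t)=S(\chi(t))$ for $t\in\cT$.

\begin{corollary}\label{cor:common}
The set $\cS$ is closed. If a compact set $Z\subset[0,T]\times\T$ is disjoint
from $\cS$, then for small $\tau$ it is disjoint from
$\{t_k\}\times S(\chi^k)^\delta$ for all $1\le k\le N$. In particular, for each
$t$ and each $\bphi\in Q(\cS(t))$ there is an $\eta>0$ such that
$\bphi\in V^k$ whenever $|t_k-t|\le\eta$ and $\tau$ is small.
\end{corollary}

\proof
By Proposition~\ref{prop:A}(iii), if $\chi_j\to\chi'$ in $\cA$, $x_j\to x$ and
${\rm dist}(x_j,S(\chi_j))\to0$, then $x\in S(\chi')$. The first two statements
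follow from this, the compactness of $\Gamma$, and the convergence
$\Gamma_\tau\to\Gamma$. For the last, take for $Z$ the product of
$[t-\eta,t+\eta]\cap[0,T]$ with the support of $\bD(\bphi)$. It is disjoint from
the closed set $\cS$ when $\eta$ is small.
\qed

\medskip\noindent{\bf Property C2: Approximation by test functions.}

\begin{lemma}\label{lem:density}
If $\chi\in\cA$ and $S=S(\chi)$, then $Q(S)$ is dense in $V(S)$.
\end{lemma}

\proof
If $S$ is empty, we mollify. If $S=\T$, both spaces consist of the constant
fields. Otherwise $\Omega=\T\setminus S$ has finitely many components, each with
$C^1$ boundary.

Let $\bv\in V(S)$. Near each point of the interior of $S$, the field $\bv$ is an
affine rigid motion. Since $S$ is locally the subgraph of a $C^1$ function,
these motions extend to a smooth field $\br$, defined in a neighborhood of $S$,
with $\bD(\br)=0$ and $\br=\bv$ on $S$. Let $\zeta$ be a cut-off function
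supported in this neighborhood and equal to one near $S$. Then
$\bv-\zeta\br\in H^1_0(\Omega)^3$. Choose $\bv_j\in C_c^\infty(\Omega)^3$
converging to it in $H^1$. The functions
\[
g_j=\dv(\zeta\br+\bv_j)=\dv\big(\bv_j-(\bv-\zeta\br)\big)
\]
belong to $C_c^\infty(\Omega)$, have mean zero on each component of $\Omega$, and
tend to zero in $L^2$.

By Bogovskii's theorem \cite[Section~III.3]{Ga} there are
${\bf z}_j\in C_c^\infty(\Omega)^3$ with $\dv{\bf z}_j=g_j$ and
$\|{\bf z}_j\|_{H^1}\le C\|g_j\|_2$. (Its proof splits a Lipschitz domain into
finitely many star-shaped pieces, and so applies to subdomains of $\T$.) The
fields $\zeta\br+\bv_j-{\bf z}_j$ belong to $Q(S)$ and converge to $\bv$.
\qed

\medskip\noindent{\bf Property C3: The uniform Ehrling inequality.}

\begin{lemma}\label{lem:Ehrling}
Let $\chi\in\cA$ and $\varepsilon>0$. There are an integer $M$ and fields
$\bphi_1,\dots,\bphi_M\in Q(S(\chi))$ such that
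\begin{equation}\label{Ehrling}
\|\bv\|_2^2\le\varepsilon\|\nabla\bv\|_2^2+M\sum_{i=1}^M(\bv,\bphi_i)^2
\end{equation}
for all $\bv\in V(S(\chi))+V(S(\chi'))$ and all $\chi'\in\cA$ with
$\|\chi'-\chi\|_1\le1/M$.
\end{lemma}

\proof
By Lemma~\ref{lem:density} there is a sequence $\bphi_i\in Q(S(\chi))$ that is
dense in $V(S(\chi))$. Suppose that \eqref{Ehrling} fails for every $M$. We
obtain $\chi_M\to\chi$ and divergence free fields $\bv_M$ such that
\[
\|\bv_M\|_2=1,\qquad\|\nabla\bv_M\|_2^2\le\frac1\varepsilon,\qquad
(\bv_M,\bphi_i)^2\le\frac1M\ \ (i\le M),
\]
and $(1-\chi)(1-\chi_M)\bD(\bv_M)=0$. A subsequence converges to some $\bv$,
weakly in $H^1$ and strongly in $L^2$. Then $(1-\chi)\bD(\bv)=0$, so
$\bv\in V(S(\chi))$. Also $\bv$ is orthogonal in $L^2$ to every $\bphi_i$. Hence
$\bv=0$, which contradicts $\|\bv\|_2=1$.
\qed

\subsection{Proof of Theorem~\ref{thm:compact}}

By \eqref{chiconv}, $\chi_\tau\to\chi$ in $L^p((0,T)\times\T)$ for every finite
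$p$. Together with \eqref{econv} this gives $\theta_\tau\to\theta$ in
$L^2(0,T;H^{-1})$. Since $\theta_\tau$ is bounded in $L^2(0,T;H^1)$, it converges
strongly in $L^2((0,T)\times\T)$.

By \eqref{bounds} we may assume that $\bu_\tau\rightharpoonup\bu$ in
$L^2(0,T;H^1)$, with $\bu\in L^\infty(0,T;L^2)$. Passing to the limit in
$(1-\chi_\tau)\bD(\bu_\tau)=0$ shows that $\bu(t)\in V(S(\chi(t)))$ for almost
every $t$. Fix such a time $t\in\cT$ which is also a Lebesgue point of
$\bu:(0,T)\to L^2$.

Let $\bphi\in Q(S(\chi(t)))$. By Corollary~\ref{cor:common} and \eqref{utime},
\[
|(\bu_\tau(s)-\bu_\tau(t),\bphi)|\le C_{\bphi}(|s-t|+\tau)
\]
for all $s$ in a fixed neighborhood of $t$ and all small $\tau$. We average over
$|s-t|<\eta$, let $\tau\to0$, and then let $\eta\to0$. This gives
\begin{equation}\label{moments}
(\bu_\tau(t)-\bu(t),\bphi)\to0 .
\end{equation}

Put $\bv_\tau=\bu_\tau-\bu$ and fix $\varepsilon>0$. By \eqref{chiconv}, we may
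apply Lemma~\ref{lem:Ehrling} to $\bv_\tau(t)$, with $\chi=\chi(t)$ and
$\chi'=\chi_\tau(t)$, when $\tau$ is small. In view of \eqref{moments},
\[
\big(\|\bv_\tau(t)\|_2^2-\varepsilon\|\nabla\bv_\tau(t)\|_2^2\big)^+\to0
\qquad\text{for almost every }t .
\]
These functions of $t$ are uniformly bounded. By dominated convergence and
\eqref{bounds},
\[
\limsup_{\tau\to0}\int_0^T\|\bv_\tau\|_2^2\,dt
\le\varepsilon\sup_\tau\int_0^T\|\nabla\bv_\tau\|_2^2\,dt\le C\varepsilon .
\]
Since $\varepsilon$ is arbitrary, the theorem is proved.
\qed

\section{Proof of the main result}\label{sec:limit}

We show that $(\bu,\theta,\chi,\cS)$ has all the properties stated in
Theorem~\ref{thm:main}.

\medskip\noindent{\bf The weak formulation.}
Part (a) of Definition~\ref{def:weak} was established in
Section~\ref{sec:compact}. By \eqref{bounds}, we have
$\sum_k\tau\|\bu^k-\bu^{k-1}\|_2^2\le C\tau$, and the mollification error is at
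most $C\delta\|\nabla\bu^k\|_2$. Hence $\bw_\tau\to\bu$ strongly in
$L^2((0,T)\times\T)$. By \eqref{transport}, \eqref{small} and \eqref{econv},
$\bar e_\tau\rightharpoonup e$ in the same space. We test \eqref{dheat} with
$\psi(t_{k+1})$, sum by parts, and let $\tau\to0$. This gives \eqref{weakheat}.

Let $\bphi$ be as in Definition~\ref{def:weak}(c). The support of $\bD(\bphi)$ is
compact and disjoint from $\cS$. By Corollary~\ref{cor:common},
$\bphi(t_k)\in V^k$ for all $1\le k\le N$ when $\tau$ is small. We use
$\tau\bphi(t_{k+1})$ in \eqref{dmom} and sum by parts. By
Theorem~\ref{thm:compact}, $\bu_\tau\otimes\bw_\tau\to\bu\otimes\bu$ in $L^1$,
and $\bff(\theta_\tau,\chi_\tau)\to\bff(\theta,\chi)$ in $L^2$. The other terms
are linear, and we obtain \eqref{weakmom}.

\medskip\noindent{\bf The energy inequalities.}
Along a further subsequence, $\bu_\tau(t)$ and $\theta_\tau(t)$ converge in $L^2$
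for almost every $t$. Since $P$ is continuous on $\cA$,
\begin{equation}\label{Einf}
E_\infty(t)=\cE(e(t),\chi(t))\qquad\text{for almost every }t .
\end{equation}
The piecewise constant functions with values $K^{1/2}\tilde\theta^k$ are bounded
in $L^2(0,T;H^1)$ by \eqref{dEth}. They converge to $\theta$ in the sense of
distributions, by \eqref{transport} and \eqref{small}. Thus each of the two
dissipation terms in \eqref{dEth}, summed over the steps between $s$ and $t$,
has lower limit at least $\frac12\int_s^t\|\nabla\theta\|_2^2$. This proves
\eqref{Eth}. Inequality \eqref{Ekin} follows in the same way from \eqref{dEkin}.

\medskip\noindent{\bf Statements (i) and (ii).}
The bounds in (i) are Lemma~\ref{lem:L4} and Corollary~\ref{cor:A}. By
Proposition~\ref{prop:A}(iii), the number of components of $S(\chi)$ is locally
constant on $\cA$, and their mutual distances are continuous. The uniform bounds
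on these quantities follow from the compactness of $\cA$.

The restriction of $\chi$ to $\cT$ is continuous, because $\Gamma$ is compact and
its slices over $\cT$ are single points. Now let $I$ be as in (ii). By
continuity, for every $t\in I$ we have $\chi(t)\in\Gamma(t)$ and
$e(t)=\theta(t)+\lambda\chi(t)$, and \eqref{GT} holds. The right-hand side of
\eqref{Einf} is continuous on $I$ and $E_\infty$ is monotone, so $I$ does not
meet $\cJ$. Proposition~\ref{prop:phase} gives $\Gamma(t)=\{\chi(t)\}$ for all
$t\in I$.

\medskip\noindent{\bf Statement (iii).}
We first show by a calibration that there is an $r_0>0$, depending only on
$\theta_0$, $\chi_0$, $\lambda$ and $\sigma$, such that
\begin{equation}\label{locmin}
\cE(e_0,\chi')>\cE(e_0,\chi_0)\qquad\text{if }\chi'\in\cX,\quad
0<\|\chi'-\chi_0\|_1\le2r_0 .
\end{equation}
Let $\Sigma_0$ be the initial interface and $h$ the signed distance to it,
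positive in the solid. Put $\bxi=\beta(h)\nabla h$, where $\beta$ is smooth with
small support, $\beta(0)=1$, and $0\le\beta<1$ elsewhere. If $\Sigma_0$ is empty,
put $\bxi=0$. The field $\bxi$ is of class $C^1$. The function
$g=\sigma\dv\bxi-\lambda\theta_0$ is continuous, and it vanishes on $\Sigma_0$ by
\eqref{GTc}.

Let $z=\chi'-\chi_0$. We have $\int\chi'\dv\bxi\le\int|\bxi|\,d|\nabla\chi'|$ and
$\int\chi_0\dv\bxi=P(\chi_0)$. Therefore
\[
\cE(e_0,\chi')-\cE(e_0,\chi_0)\ge\sigma\int_\T(1-|\bxi|)\,d|\nabla\chi'|
+(g,z)+\frac{\lambda^2}2\|z\|_1 .
\]
Choose a smooth function $0\le\zeta\le1$ that vanishes near $\Sigma_0$ and equals
one where $|g|\ge\lambda^2/4$. Then $\zeta\le C(1-|\bxi|)$, and
\[
(g,z)\ge-\frac{\lambda^2}4\|z\|_1-\|g\|_\infty\|\zeta z\|_1 .
\]
By H\"older's inequality and the Sobolev inequality in $BV$,
\[
\|\zeta z\|_1\le\|z\|_1^{1/3}\|\zeta z\|_{3/2}
\le C\|z\|_1^{1/3}\Big(\int_\T(1-|\bxi|)\,d|\nabla\chi'|+\|z\|_1\Big).
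\]
For small $\|z\|_1$ this term is absorbed, and the difference of the energies is
at least $\lambda^2\|z\|_1/8$. This proves \eqref{locmin}.

We now choose $\kappa>E^0/r_0^2$. By \eqref{dEth} and \eqref{small}, every step
satisfies $\|\chi^{k+1}-\chi^k\|_1\le r_0+C\tau^{1/2}$. Let $\chi'\in\Gamma(0)$,
say $\chi^k\to\chi'$ with $t_k\to0$. Since $e^k\rightharpoonup e_0$ and
$E^k\le E^0$, lower semicontinuity gives $\cE(e_0,\chi')\le\cE(e_0,\chi_0)$. By
\eqref{locmin}, either $\chi'=\chi_0$ or $\|\chi'-\chi_0\|_1>2r_0$.

In the second case, let $l\le k$ be the first index with
$\|\chi^l-\chi_0\|_1\ge r_0/2$. A limit point of $\chi^l$ belongs to $\Gamma(0)$,
and its distance from $\chi_0$ lies between $r_0/2$ and $3r_0/2$. We have just
seen that this is impossible. Hence $\Gamma(0)=\{\chi_0\}$. It follows that
$\cS(0)=S(\chi_0)$, and that $\chi(t)\to\chi_0$ as $t\to0$ in $\cT$.

In the remaining limits, $t\to0$ through a set of full measure. We have
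$\theta(t)=e(t)-\lambda\chi(t)\rightharpoonup\theta_0$, and \eqref{Eth} with
$s=0$ gives $\limsup\|\theta(t)\|_2\le\|\theta_0\|_2$. Thus
$\theta(t)\to\theta_0$ in $L^2$. Each $\bphi\in Q(S(\chi_0))$ is admissible in
\eqref{weakmom} for short times, so $(\bu(t),\bphi)\to(\bu_0,\bphi)$. Since
$\bu_0$ lies in the closure of these fields, $(\bu(t),\bu_0)\to\|\bu_0\|_2^2$.
Together with \eqref{Ekin} for $s=0$, this gives $\bu(t)\to\bu_0$ in $L^2$. The
proof of Theorem~\ref{thm:main} is complete.
\qed

\section{Conclusions}

We have constructed global weak solutions for crystals that grow, melt and move
freely in a viscous incompressible liquid, with a sharp interface governed by the
Stefan and Gibbs--Thomson conditions. The proof shows that the method of common
test spaces and uniform Ehrling inequalities of \cite{MC} can work without a
modulus of continuity for the motion of the domain. It suffices that the
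approximate domains lie in a compact family and do not oscillate near almost any
time. In the present problem both facts follow from the thermal equations.

The result is limited to a periodic box and to equal material constants in the
two phases. We have not treated contact with the wall of a container or a change
of density upon freezing, and we make no claim of uniqueness. It would also be of
interest to know whether the instantaneous rearrangements of the solid are
countable or finite in number.

\begin{thebibliography}{99}\small

\bibitem{AR} H.~Abels and M.~R\"oger, Existence of weak solutions for a
non-classical sharp interface model for a two-phase flow of viscous,
incompressible fluids, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26
(2009), 2403--2424.

\bibitem{AFM} E.~Acerbi, N.~Fusco and M.~Morini, Minimality via second variation
for a nonlocal isoperimetric problem, {\it Comm. Math. Phys.} 322 (2013),
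515--557.

\bibitem{AW} F.~Almgren and L.~Wang, Mathematical existence of crystal growth
with Gibbs--Thomson curvature effects, {\it J. Geom. Anal.} 10 (2000), 1--100.

\bibitem{BCD} V.~Barbu, I.~Ciotir and I.~Danaila, Existence and uniqueness of
solution to the two-phase Stefan problem with convection, {\it Appl. Math.
Optim.} 84 (2021).

\bibitem{Beck} C.~Beckermann, H.-J.~Diepers, I.~Steinbach, A.~Karma and X.~Tong,
Modeling melt convection in phase-field simulations of solidification, {\it J.
Comput. Phys.} 154 (1999), 468--496.

\bibitem{CDK} J.~R.~Cannon, E.~DiBenedetto and G.~H.~Knightly, The bidimensional
Stefan problem with convection: the time dependent case, {\it Comm. Partial
Differential Equations} 8 (1983), 1549--1604.

\bibitem{CST} C.~Conca, J.~San Mart\'in and M.~Tucsnak, Existence of solutions
for the equations modelling the motion of a rigid body in a viscous fluid, {\it
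Comm. Partial Differential Equations} 25 (2000), 1019--1042.

\bibitem{DE} B.~Desjardins and M.~J.~Esteban, Existence of weak solutions for the
motion of rigid bodies in a viscous fluid, {\it Arch. Ration. Mech. Anal.} 146
(1999), 59--71.

\bibitem{DO} E.~DiBenedetto and M.~O'Leary, Three-dimensional
conduction-convection problems with change of phase, {\it Arch. Rational Mech.
Anal.} 123 (1993), 99--116.

\bibitem{EPS} J.~Escher, J.~Pr\"uss and G.~Simonett, Analytic solutions for a
Stefan problem with Gibbs--Thomson correction, {\it J. Reine Angew. Math.} 563
(2003), 1--52.

\bibitem{Fe} E.~Feireisl, On the motion of rigid bodies in a viscous
incompressible fluid, {\it J. Evol. Equ.} 3 (2003), 419--441.

\bibitem{FS} H.~Fujita and N.~Sauer, On existence of weak solutions of the
Navier--Stokes equations in regions with moving boundaries, {\it J. Fac. Sci.
Univ. T\=oky\=o Sect. I} 17 (1970), 403--420.

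\bibitem{FK} T.~Fukao and N.~Kenmochi, Stefan problems with convection governed
by Navier--Stokes equations, {\it Adv. Math. Sci. Appl.} 15 (2005), 29--48.

\bibitem{Ga} G.~P.~Galdi, {\it An Introduction to the Mathematical Theory of the
Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{Lu} S.~Luckhaus, Solutions for the two-phase Stefan problem with the
Gibbs--Thomson law for the melting temperature, {\it European J. Appl. Math.} 1
(1990), 101--111.

\bibitem{Me} A.~M.~Meirmanov, The Stefan problem with surface tension in the
three dimensional case with spherical symmetry: non-existence of the classical
solution, {\it European J. Appl. Math.} 5 (1994), 1--19.

\bibitem{Mo} A.~Moussa, Some variants of the classical Aubin--Lions lemma, {\it
J. Evol. Equ.} 16 (2016), 65--93.

\bibitem{MC} B.~Muha and S.~\v{C}ani\'c, A generalization of the
Aubin--Lions--Simon compactness lemma for problems on moving domains, {\it J.
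Differential Equations} 266 (2019), 8370--8418; arXiv:1810.11828.

\bibitem{PS} P.~I.~Plotnikov and V.~N.~Starovoitov, The Stefan problem with
surface tension as a limit of the phase field model, {\it Differential Equations}
29 (1993), 395--404.

\bibitem{PSSS} J.~Pr\"uss, Y.~Shibata, S.~Shimizu and G.~Simonett, On
well-posedness of incompressible two-phase flows with phase transitions: the case
of equal densities, {\it Evol. Equ. Control Theory} 1 (2012), 171--194.

\bibitem{Ra} M.~Rauchecker, Strong solutions to the Stefan problem with
Gibbs--Thomson correction and boundary contact, arXiv:2001.06438.

\bibitem{Ro} M.~R\"oger, Solutions for the Stefan problem with Gibbs--Thomson law
by a local minimisation, {\it Interfaces Free Bound.} 6 (2004), 105--133.

\bibitem{RTO} R.~Rojas, T.~Takaki and M.~Ohno, A phase-field-lattice Boltzmann
method for modeling motion and growth of a dendrite for binary alloy
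solidification in the presence of melt convection, {\it J. Comput. Phys.} 298
(2015), 29--40.

\bibitem{RS} R.~Rossi and G.~Savar\'e, Gradient flows of non convex functionals
in Hilbert spaces and applications, {\it ESAIM Control Optim. Calc. Var.} 12
(2006), 564--614.

\bibitem{SST} J.~San Mart\'in, V.~Starovoitov and M.~Tucsnak, Global weak
solutions for the two-dimensional motion of several rigid bodies in an
incompressible viscous fluid, {\it Arch. Ration. Mech. Anal.} 161 (2002),
113--147.

\bibitem{Ta} I.~Tamanini, Boundaries of Caccioppoli sets with
H\"older-continuous normal vector, {\it J. Reine Angew. Math.} 334 (1982),
27--39.

\end{thebibliography}
\end{document}
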